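\documentclass[reqno]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[A short proof of survival of dominated strategies]
{A short proof that dominated strategies can survive under imitation dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mertikopoulos and Viossat showed that, when imitation is biased towards rare or
towards frequent strategies, a strictly dominated strategy may keep a share of
the population close to $1/2$ or to $1$, respectively. Their proof identifies an
attractor in a game with twin strategies and follows it as one twin is penalized.
We give an elementary proof, under the same assumptions, which treats both biases
at once. It rests on three strict inequalities on compact sets, and uses no limit
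sets or attractors. The conclusion holds for all initial conditions outside a small
neighborhood of the boundary of the simplex (or half-simplex), with no further
exception.
\end{abstract}

\maketitle

%----------------------------------------------------------------------
\section{Introduction}
\label{sec:intro}

A strictly dominated strategy earns less than some alternative whatever the
population does. Agents who copy their more successful peers might therefore be
expected to abandon it in the long run. But must they?

The answer depends on the dynamics. The replicator dynamics, and more generally
monotone dynamics, eliminate every pure strategy that is strictly dominated by
another pure strategy (Akin, 1980 \cite{Akin}; Nachbar, 1990 \cite{Nachbar}).
The Brown--von Neumann--Nash dynamics do not (Berger and Hofbauer, 2006 \cite{BH}),
and neither does a broad class of dynamics under which unused strategies can appear
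(Hofbauer and Sandholm, 2011 \cite{HS}). Mertikopoulos and Viossat (2022) \cite{MV}
showed that pure imitation can fail as well. Their main theorem establishes
survival under three general conditions, together with a bias towards rare
strategies or towards frequent ones. This is the theorem we reprove.

To our knowledge, the proof in \cite{MV} is the only one so far. It starts from the
hypnodisk game of \cite{HS}, in which solutions are trapped in an annulus, and
duplicates one strategy. Two arguments on accumulation points show that solutions
enter the trap and that the shares of the twins equalize. This convergence is then
made uniform, an attractor is constructed, and the continuation of attractors is
invoked, as in \cite{HS}, to allow a small penalty on one twin. Finally, the game is
modified to raise the surviving share from $1/6$ to $1/2$. The bias towards frequent
strategies leads to another attractor, and is sketched separately.

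Attractors are needed there because the bias gives only a \emph{weak} inequality:
the favoured twin's fraction of the pair never decreases, but it may stall. An
arbitrarily small penalty can destroy such an inequality. Our main point is that it
can be made strict beforehand, by adding to this fraction a small multiple of the
twins' total share. Strict inequalities on compact sets withstand a small penalty,
and what remains is one-variable calculus. We also replace the circles of the
hypnodisk game by the level curves of a polynomial. This keeps solutions away from
boundary equilibria and gives the bounds $1/2$ and $1$ directly.

Several ingredients are borrowed. Rotating a payoff field through a half-turn, and
adding a feeble twin, are ideas of Hofbauer and Sandholm \cite{HS}. The observation
that the twins' total share must move when their ratio stalls is in
\cite[Claim~2]{MV}. So is, in \cite[Section~6.2]{MV}, the idea of placing the
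equilibrium near a vertex, credited there to Vianney Perchet. Our polynomial is
of the product form classically used as a Lyapunov function for the replicator
dynamics (Hofbauer and Sigmund, 1998 \cite{HSig}). Strengthening a weak Lyapunov
function with an auxiliary one is a standard device in stability theory (Matrosov,
1962 \cite{Matrosov}; Malisoff and Mazenc, 2009 \cite{MM}), and the compactness
argument we use for it is familiar from the study of quadratic forms (Debreu, 1952
\cite{Debreu}). No result from these works is assumed below.

Section~\ref{sec:dyn} fixes notation, and Section~\ref{sec:result} states the
assumptions and the theorem. The proof occupies Section~\ref{sec:proof}.
Section~\ref{sec:disc} comments on the construction.

%----------------------------------------------------------------------
\section{Evolutionary dynamics}
\label{sec:dyn}

Four strategies will suffice. A population state is a point of the simplex
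$X=\{x\in\mathbb{R}^4_+ : \sum_i x_i=1\}$, and it is \emph{interior} if all its
coordinates are positive. A game is a Lipschitz map $F\colon X\to\mathbb{R}^4$,
where $F_i(x)$ is the payoff of strategy $i$ at $x$. Games are compared in the sup
norm. Strategy $i$ \emph{strictly dominates} $j$ if $F_i>F_j$ throughout $X$, and
the two are \emph{twins} if $F_i=F_j$ throughout $X$. A \emph{population
equilibrium} is a state at which all strategies in use earn the same payoff. Every
Nash equilibrium is a population equilibrium.

Agents move from strategy $i$ to strategy $j$ at a rate
$\rho_{ij}=\rho_{ij}(F,x)\ge 0$, so that
\begin{equation}
\label{eq:dyn}
\dot x_i=V_i^F(x)
=\underbrace{\sum_{j\ne i}x_j\rho_{ji}}_{\text{inflow}}
-\underbrace{x_i\sum_{j\ne i}\rho_{ij}}_{\text{outflow}} .
\end{equation}
At a given state, strategy $i$ \emph{imitates} if $\rho_{ij}>0$ for some $j\neq i$,
and \emph{is imitated} if $\rho_{ji}>0$ for some $j\ne i$. At interior states, this
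means that its outflow, respectively its inflow, is positive.

%----------------------------------------------------------------------
\section{Survival result}
\label{sec:result}

The assumptions are those of \cite[Section~5]{MV}, where imitation protocols
satisfying them can be found.

\smallskip
\emph{Continuity} (C): $V^F(x)$ is Lipschitz in $x$ and jointly continuous in
$(F,x)$, and the rates $\rho_{ij}$ are continuous in $x$. In particular, each
initial condition determines a unique solution in $X$, defined for all $t\geq0$.

\smallskip
\emph{Positive Correlation} (PC$'$): $\sum_i V_i^F(x)F_i(x)>0$ unless $x$ is a
population equilibrium.

\smallskip
\emph{Imitation} (Im): if $x$ is interior and is not a Nash equilibrium, then every
strategy imitates or is imitated at $x$.

\smallskip
\emph{Advantage to Rarity} (AR): if $i$ and $j$ are twins, then
$\dot x_i/x_i\ge\dot x_j/x_j$ at all interior states with $x_i<x_j$. In addition,
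one or both of the following hold:
\begin{itemize}
\item[(AR1)] this inequality is strict wherever $i$ or $j$ imitates;
\item[(AR2)] this inequality is strict wherever $i$ or $j$ is imitated.
\end{itemize}

\emph{Advantage to Frequency} (AF), with its variants (AF1) and (AF2), is obtained
by replacing $x_i<x_j$ with $x_i>x_j$.

\smallskip
To handle the two biases together, we set, for $0<\eta<1/5$,
\begin{align*}
q^*&=1/2, & X_\eta&=\{x\in X:\min\nolimits_i x_i>\eta\}
&&\text{under (AR)},\\
q^*&=1, & X_\eta&=\{x\in X:\min\nolimits_i x_i>\eta,\ x_4>x_3+\eta\}
&&\text{under (AF)}.
\end{align*}

\begin{theorem}
\label{th:main}
Suppose that the dynamics satisfy \textup{(C)}, \textup{(PC$'$)}, \textup{(Im)},
and either \textup{(AR)} or \textup{(AF)}. For every $\eta\in(0,1/5)$, there is a
four-strategy game with smooth payoffs in which strategy $3$ strictly dominates
strategy $4$, and yet
\[
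\liminf_{t\to+\infty}x_4(t)>q^*-\eta
\]
along every solution that starts in $X_\eta$.
\end{theorem}

The set $X_\eta$ is open and nonempty. As $\eta$ decreases, the bound improves and
$X_\eta$ exhausts the interior of the simplex under (AR), or of the half-simplex
$\{x_4\ge x_3\}$ under (AF). Theorem~\ref{th:main} thus contains Theorem~1 of
\cite{MV}, which excludes a small neighborhood of the boundary and also one of a
line segment.\footnote{That segment consists of the equilibria of the game with
exact twins. In our game it lies within the excluded neighborhood of the boundary,
so it needs no separate treatment.}

%----------------------------------------------------------------------
\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

Let $\delta=\eta/6$. We write
\[
s=x_3+x_4=1-x_1-x_2
\qquad\text{and}\qquad
q=x_4/s\quad(\text{when } s>0),
\]
so that $x_4=qs$. The aim is to bring $s$ close to $1$, and $q$ close to $q^*$ or
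above it.

\subsection{The game}\leavevmode

\smallskip\noindent\textbf{Step 1. A potential.}
Choose an integer $n\geq1$ with $2/(n+2)<\delta$. On the triangle
$\{x_1,x_2\ge0,\ x_1+x_2\le1\}$, let
\[
P(x_1,x_2)=x_1x_2(1-x_1-x_2)^n .
\]
This polynomial is zero on the boundary of the triangle and positive inside, where
\[
\nabla P=P\cdot\Bigl(\frac1{x_1}-\frac ns,\ \frac1{x_2}-\frac ns\Bigr).
\]
Its only interior critical point, $x_1=x_2=1/(n+2)$, is therefore its only
maximizer. Since $x_1+x_2<\delta$ at that point,
\[
a:=\max\{P: x_1+x_2\ge\delta\}<\max P .
\]
Fix $b$ with $a<b<\max P$, and let $c=\eta^{n+2}$. Regarding $P$ as a function on
$X$, we have
\begin{equation}
\label{eq:levels}
x\in X_\eta\ \Longrightarrow\ c\le P(x)\le a,
\qquad\qquad
P(x)>a\ \Longrightarrow\ s>1-\delta .
\end{equation}

\smallskip\noindent\textbf{Step 2. A game with twins.}
Take a smooth function $\theta\colon\mathbb{R}\to\mathbb{R}$ with $\theta=0$ on
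$[0,a]$ and $\theta(b)=\pi$. Define the game $F$ by
\[
(F_1,F_2)=\nabla P\ \text{ rotated by the angle }\theta(P),
\qquad F_3=F_4=0 .
\]
The compact set
\[
D=\{x\in X: c\le P(x)\le b\}
\]
contains no population equilibrium of $F$. Indeed, on $D$ we have $0<P<\max P$.
Hence strategies $1$, $2$ and at least one of the twins are in use, while
$\nabla P\neq0$ gives $(F_1,F_2)\ne(0,0)$.

\smallskip\noindent\textbf{Step 3. The penalty.}
Let $F^\ep=(F_1,F_2,0,-\ep)$. For every $\ep>0$, strategy $3$ strictly dominates
strategy $4$ in $F^\ep$. This will be the required game, for $\ep$ small.

\subsection{Sketch of proof}
In the game $F$, condition (PC$'$) pushes $P$ above $a$ but stops it below $b$.
The state thus remains in $D$, and $s$ ends up close to $1$. Meanwhile the bias
pushes $q$ towards $q^*$. Wherever $q$ stalls, (Im) forces $s$ to move, always in
the same direction, so that $q+\kappa s$ increases strictly for a suitable small
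$\kappa$. Being strict, these inequalities also hold in $F^\ep$, and only then do
we look at solutions.

\subsection{Formal proof}
For a smooth function $f$ of the state, $\dot f$ denotes its derivative along the
vector field \eqref{eq:dyn} of the game being considered. By (C), this is a
continuous function of the state.

\begin{claim}
\label{cl:P}
In the game $F$, we have $\dot P>0$ on $\{c\le P\le a\}$ and $\dot P<0$ on
$\{P=b\}$.
\end{claim}

\begin{proof}
Both sets lie in $D$, where (PC$'$) gives $F_1\dot x_1+F_2\dot x_2>0$. Now
$(F_1,F_2)$ equals $\nabla P$ on the first set and $-\nabla P$ on the second.
\end{proof}

Consider next the compact set
\[
K=\{x\in D:\ q^*-\tfrac12+\delta\le q\le q^*-\delta\}.
\]
Its points are interior states, and none is a Nash equilibrium of $F$.

\begin{claim}
\label{cl:L}
There is $\kappa\in[-\delta,\delta]$ such that, in the game $F$, the function
$L=q+\kappa s$ satisfies $\dot L>0$ on $K$.
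\end{claim}

\begin{proof}
On $K$, we have $x_4<x_3$ under (AR) and $x_4>x_3$ under (AF). In either case the
bias favours strategy $4$, so
\[
\dot q=q(1-q)\Bigl(\frac{\dot x_4}{x_4}-\frac{\dot x_3}{x_3}\Bigr)\ge0
\quad\text{on }K .
\]
Let $\sigma=1$ if (AR1) or (AF1) holds, and $\sigma=-1$ otherwise. Suppose that
$\dot q=0$ at some point of $K$. If $\sigma=1$, neither twin imitates there, so by
(Im) both are imitated. Each then has positive inflow and no outflow, and
$\dot s>0$. If $\sigma=-1$, neither twin is imitated, so by (Im) both imitate, and
$\dot s<0$. In both cases, $\sigma\dot s>0$ at that point.

It follows that $\dot q$ is positive, and hence bounded away from zero, on the
compact set $\{x\in K:\sigma\dot s\le0\}$. As $\dot s$ is bounded, there is
$\mu\in(0,\delta]$ such that $\dot q+\mu\sigma\dot s>0$ on this set. The same
inequality holds on the rest of $K$, where $\dot q\geq0$ and $\sigma\dot s>0$.
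Take $\kappa=\mu\sigma$.
\end{proof}

\begin{claim}
\label{cl:eps}
There exist $\ep>0$ and $m>0$ such that, in the game $F^\ep$,
\begin{equation}
\label{eq:three}
\dot P\ge m\ \text{ on }\{c\le P\le a\},\qquad
\dot P\le-m\ \text{ on }\{P=b\},\qquad
\dot L\ge m\ \text{ on }K .
\end{equation}
\end{claim}

\begin{proof}
The three sets are compact, so by Claims~\ref{cl:P} and~\ref{cl:L} there is $m>0$
for which these inequalities hold in $F$ with $2m$ in place of $m$. By (C) and the
compactness of $X$, $V^{F^\ep}\to V^F$ uniformly as $\ep\to0$. Since the gradients
of $P$ and $L$ are bounded on $D$, each derivative changes by at most $m$ when
$\ep$ is small enough.
\end{proof}

The last ingredient concerns functions of one variable.

\begin{claim}
\label{cl:cross}
Let $\alpha\le\beta$ and $m>0$. Let $f\colon[0,\infty)\to\mathbb{R}$ be of class
$C^1$, with $f(0)\ge\alpha$ and $f'(t)\ge m$ whenever $f(t)\in[\alpha,\beta]$. Then
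$f(t)\ge\alpha$ for all $t\geq 0$, and $f(t)>\beta$ for all $t>(\beta-\alpha)/m$.
\end{claim}

\begin{proof}
Since $f'>0$ wherever $f$ equals $\alpha$ or $\beta$, the function cannot drop
below $\alpha$, and it cannot return to $\beta$ after exceeding it. Until it exceeds
$\beta$, it satisfies $f(t)\ge\alpha+mt$.
\end{proof}

To finish, fix $\ep$ as in Claim~\ref{cl:eps}, and let $x(t)$ be a solution for the
game $F^\ep$ with $x(0)\in X_\eta$.

By \eqref{eq:levels}, $P$ starts in $[c,a]$. It never reaches $b$, because at the
first such time we would have $\dot P\ge0$, contrary to \eqref{eq:three}. By
Claim~\ref{cl:cross}, it never drops below $c$ and eventually stays above $a$.
Hence $x(t)\in D$ for all $t\geq 0$ and, by \eqref{eq:levels},
\begin{equation}
\label{eq:s}
s>1-\delta\quad\text{for all large }t .
\end{equation}

Now let $\alpha=q^*-\frac12+2\delta$ and $\beta=q^*-2\delta$, so that
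$\alpha<\beta$. Since $|L-q|\le\delta$, every state of $D$ with
$L\in[\alpha,\beta]$ lies in $K$. Thus $\dot L\ge m$ whenever
$L(x(t))\in[\alpha,\beta]$. At time $0$, we have $q\ge x_4>\eta$ under (AR), and
$q-\frac12=(x_4-x_3)/(2s)>\eta/2$ under (AF). In both cases
$q>q^*-\frac12+3\delta$, so $L(x(0))\ge\alpha$. By Claim~\ref{cl:cross}, $L$
eventually stays above $\beta$, and therefore
\begin{equation}
\label{eq:q}
q>q^*-3\delta\quad\text{for all large }t .
\end{equation}
Combining \eqref{eq:s} and \eqref{eq:q}, we obtain for all large $t$
\[
x_4=qs\ge q-(1-s)>q^*-4\delta=q^*-\tfrac23\eta .
\]
This proves Theorem~\ref{th:main}.\qed

%----------------------------------------------------------------------
\section{Discussion}
\label{sec:disc}

\emph{The correction term.}
The term $\kappa s$ cannot simply be dropped. Consider the rates
$\rho_{ij}=x_j(1+x_i)[F_j-F_i]_+$, which favour rare strategies
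\cite[Example~3]{MV}. The set $K$ contains states at which $F_1$ and $F_2$ are both
negative, for instance those with $x_1=x_2=1/5$. At such a state, the game $F^\ep$
gives, for small $\ep\geq0$,
\[
\frac{\dot x_4}{x_4}-\frac{\dot x_3}{x_3}
=-\ep\bigl[x_1(1+x_1)+x_2(1+x_2)+s(1+x_4)\bigr].
\]
So $\dot q=0$ for exact twins, and $\dot q<0$ however small the penalty. These are
states where $s$ is rising, and $L$ counts this rise against the temporary loss in
$q$.

\smallskip
\emph{Why not disks?}
Outside the annulus of the hypnodisk game, the Lyapunov function is the Euclidean
distance to the equilibrium. Its outer level sets meet the boundary of the simplex,
which contains population equilibria, and (PC$'$) says nothing at those states. One
must then show separately that interior solutions do not accumulate there, a point
that the proof of \cite[Claim~1]{MV} states without argument. The question does not
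arise with $P$, since the inequality $P\ge c$ already bounds $x_1$, $x_2$ and $s$
away from zero.

\smallskip
\emph{Robustness.}
The game $F$ depends only on $\eta$, and is the same for both biases. The dynamics
enter only through $\kappa$, $m$ and $\ep$. The proof of Claim~\ref{cl:eps} applies
to any game close enough to $F$, so survival holds for an open set of games in which
strategy $4$ is strictly dominated. By the Weierstrass approximation theorem, some
of these have polynomial payoffs. Claim~\ref{cl:cross} also shows that the final
bound holds for all $t>1/m$, uniformly over $X_\eta$. As in \cite{MV}, the margin of
domination $\ep$ comes from compactness, and we obtain no explicit value for it.

%----------------------------------------------------------------------
\end{document}
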